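\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\epsilon}
\newcommand{\Lip}{\mathcal L}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak}
\newcommand{\num}[1]{\medskip\noindent #1}
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\title{A universal $G$-space for closed embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:} Every Polish group $G$ acts continuously on Hilbert space in such a way that every Polish $G$-space is a closed invariant subspace. The corresponding statement holds in every weight. A universal space can be injective exactly when $G$ is locally compact, and for $\dim G\leq n<\infty$ there is a universal $n$-dimensional Polish $G$-space exactly when $G$ is locally compact.
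\end{quote}

\sect{\S0. Preface}

Our starting point is the main result of \cite{hjorth}:

\num{0.1. Theorem (Hjorth).} For each Polish group $G$ there is a Polish $G$-space containing an equivariant homeomorphic copy of every Polish $G$-space, and indeed of every separable metrizable $G$-space.

This had been proved for locally compact groups by de Vries \cite{devries}, and for Borel embeddings by Becker and Kechris \cite{bk}. Megrelishvili \cite{meg88} showed that in general the space can be neither compact nor linear. More recently Chen \cite[3.4.1]{chen} has given a very simple universal space, at the cost of the Hausdorff axiom. For universal spaces in classes where completeness is not required, see also \cite{iliadis}.

Theorem 0.1 realizes Polish $G$-spaces as $G_\delta$ sets and does not identify the ambient space. Hjorth ends his paper by asking for more concrete universal spaces. We prove:

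\num{0.2. Theorem.} Let $G$ be a Polish group and $\kappa$ an infinite cardinal. There is a continuous action of $G$ on the Hilbert space $\ell^2(\kappa)$ such that:

(i) every completely metrizable $G$-space of weight at most $\kappa$ embeds equivariantly as a {\it closed} subspace;

(ii) for each dense subgroup $H$ of $G$, every metrizable $H$-space of weight at most $\kappa$ embeds $H$-equivariantly.

The space arises as a convex set of functions on $G$, cut out by a single inequality. The group acts by translation, and convergence is pointwise convergence on a comeager set. Every separable metrizable group is dense in a Polish group, so (ii) includes Hjorth's extension \cite[0.4]{hjorth} of 0.1 to such groups. In \S3 we show that (i) fails for general separable metrizable groups and for general complete metrizable groups. We also see there that one action serves for all Polish groups:

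\num{0.3. Theorem.} There is a continuous action of a Polish group $\mathbb G$ on $\ell^2$ such that every continuous action of a Polish group on a Polish space is isomorphic to its restriction to a closed subgroup of $\mathbb G$ and a closed subset of $\ell^2$.

When the group is trivial, universal spaces have two further features: there is one in each finite dimension, and $\ell^2$ satisfies the Tietze extension theorem. One would like both of these in 0.2. Each turns out to characterize local compactness.

\num{0.4. Theorem.} Let $G$ be a Polish group and $\dim G\leq n<\infty$. The class of Polish $G$-spaces of dimension at most $n$ has a universal member if and only if $G$ is locally compact. If $G$ is not locally compact, then any Polish $G$-space in which all members of the class embed contains a Hilbert cube.

\num{0.5. Theorem.} For a Polish group $G$ the following are equivalent:

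(i) $G$ is locally compact;

(ii) some injective Polish $G$-space is universal for closed embeddings;

(iii) some injective Polish $G$-space has more than one point.

So for the infinite symmetric group, even the zero-dimensional Polish $G$-spaces cannot all be placed in one of finite dimension. In both theorems the new part concerns groups that are not locally compact. The positive half of 0.4 is essentially due to Megrelishvili (see \cite{meg94} and \cite[\S4.2]{megbook}), and that of 0.5 is classical. He proved in \cite{meg94} that for locally compact $\sigma$-compact $G$, every metrizable $G$-space has an equivariant completion of the same dimension. We show in 4.5 that this fails for every other finite-dimensional Polish group. A relative of 0.5 is the theorem of Megrelishvili and Scarr \cite{megscarr} characterizing local compactness by equivariant normality.

\sect{\S1. Definitions}

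\num{1.1. Definition.} A {\it $G$-space} is a topological space with a jointly continuous action of $G$, and a {\it $G$-map} is a continuous equivariant map. An {\it embedding} of $G$-spaces is a $G$-map which is a homeomorphism onto its image. It is {\it closed} if the image is closed. A $G$-space is {\it universal} for a class if every member of the class embeds in it; the default class is that of Polish $G$-spaces. A Polish $G$-space $X$ is {\it injective} if every $G$-map into $X$ from a closed invariant subset of a Polish $G$-space $Y$ extends to a $G$-map on $Y$.

\num{1.2. Notation.} Unless stated otherwise $G$ is a Polish group, $d\leq1$ is a compatible right invariant metric on $G$, and $|g|=d(g,1)$. The compatible metric $d^*(g,h)=d(g,h)+d(g^{-1},h^{-1})$ is complete \cite[1.2.2]{bk}. Hence a symmetric $d$-totally bounded set has compact closure. So if $G$ is not locally compact, each neighbourhood of $1$ contains, for some $\delta>0$, an infinite set which is {\it $2\delta$-separated}, meaning that its points are at mutual $d$-distance at least $2\delta$.

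As in \cite[1.4]{hjorth}, let $\Lip$ be the set of $1$-Lipschitz functions $(G,d)\to[0,1]$, with pointwise convergence and the action $(g\cdot f)(h)=f(hg)$. It is a compact metrizable $G$-space. For $0<\delta\leq1$ define $b_\delta\in\Lip$ by $b_\delta(h)=\max(0,\delta-|h|)$. Then
\[(g\cdot b_\delta)(h)=\max(0,\delta-d(h,g^{-1})),\]
and evaluation at $g^{-1}$ shows that $g\mapsto g\cdot b_\delta$ is an embedding of $G$ in $\Lip$.

We shall quote the following facts.

\num{1.3. Theorem (classical).} Let $(\mathcal W_i)$ be a countable family of open covers of a $T_0$ space $S$.

(a) Suppose that for each $x\in S$ and each neighbourhood $O$ of $x$ there are $i$ and a neighbourhood $N$ of $x$ such that every member of $\mathcal W_i$ meeting $N$ lies in $O$. Then $S$ is metrizable.

(b) If $S$ is metrizable, and every filter on $S$ containing a member of each $\mathcal W_i$ converges, then $S$ is completely metrizable.

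\noindent(See \cite[5.4.2, 3.9.2, 4.3.26]{engelking}.)

\num{1.4. Theorem.} (a) A closed ball of $\ell^2(\kappa)$ is homeomorphic to $\ell^2(\kappa)$, and contains a closed copy of every completely metrizable space of weight at most $\kappa$. (See \cite{bp}.)

(b) (Toru\'nczyk \cite[5.1]{torunczyk}.) If $S$ is a noncompact, completely metrizable absolute retract of weight $\kappa$, then $S^\N$ is homeomorphic to $\ell^2(\kappa)$.

\num{1.5. Theorem (classical).} (a) Among separable metrizable spaces, having dimension at most $n$ is preserved by countable closed unions, by products with the Cantor set, and by limits of inverse sequences.

(b) A continuous map from a metrizable space of dimension at most $n$ to a Polish space factors through a Polish space of dimension at most $n$.

\noindent(See \cite{engdim}. For (b), Pasynkov's factorization theorem gives a separable metrizable intermediate space. Extend the second map to a $G_\delta$ subset of a completion, and use Tumarkin's theorem that a set of dimension at most $n$ lies in a $G_\delta$ of dimension at most $n$.)

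\num{1.6. Lemma.} Let $S$ and $X$ be Polish $G$-spaces, $A\subset S$ invariant, and $e:A\to X$ an embedding. Then $e$ extends to an embedding of an invariant $G_\delta$ subset of $S$.

Proof. This is the usual proof of Lavrentiev's theorem \cite[3.9]{kechris}. Let $D_0$ be the set of points of $\overline A$ at which $e$ has a limit, and $D_1$ the set of points of $\overline{e(A)}$ at which $e^{-1}$ has a limit. Both are $G_\delta$, and both are invariant since $G$ acts by homeomorphisms. The continuous extension $\bar e:D_0\to X$ is equivariant. On $\bar e^{-1}(D_1)$ it has a continuous left inverse, namely the extension of $e^{-1}$. \done

\sect{\S2. The proof}

Fix $G$ and $\kappa$. A point of our space will be a sequence of functions on $G$, each providing a modulus of continuity for the one before. The idea of using later coordinates to control earlier ones comes from \cite{hjorth}. The topology is the lower Vietoris topology on graphs, which is also the one used on closed subsets of $G$ in \cite{chen}.

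\num{2.1. Definition.} Let $B$ be the closed ball of radius $1/2$ about $0$ in $\ell^2(\kappa)$. Let $M$ be the set of continuous $\omega:[0,1]\to[0,1]$ with $\omega(0)=0$, under the supremum norm. Both are complete convex sets of diameter $1$. Put
\[Z=B\times M\times M\times\cdots,\qquad \rho(z,w)=\sup_{n\geq0}2^{-n}\|z_n-w_n\|.\]
The metric $\rho$ is complete, induces the product topology, and has convex balls.

Call $\Gamma\subset G\times Z$ {\it coherent} if for all $(g,z),(h,w)\in\Gamma$ and all $n\geq0$
\begin{equation}\label{coh}
\|z_n-w_n\|\leq z_{n+1}(d(g,h)).
\end{equation}
The closure of a coherent set is coherent. Taking $g=h$ shows that a coherent set is the graph of a partial function from $G$ to $Z$. A {\it tower} is a closed coherent set whose domain is dense in $G$. Let $X$ be the set of towers.

\num{2.2. Lemma.} For $z\in Z$ and $\e>0$ there is $\delta>0$ such that, for any two points $(g,w),(h,w')$ of any coherent set,
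\[\rho(w,z)<\delta\ \text{ and }\ d(g,h)<\delta\ \Rightarrow\ \rho(w',z)<\e.\]

Proof. By (\ref{coh}), $2^{-n}\|w_n-w'_n\|\leq 2^{-n}z_{n+1}(d(g,h))+2\rho(w,z)$. Hence
\[\rho(w',z)\leq3\rho(w,z)+\sup_n2^{-n}z_{n+1}(d(g,h)),\]
and the supremum tends to $0$ with $d(g,h)$. \done

In particular a tower $f$ is continuous on its domain, so it is determined by its restriction to any dense subset of the domain. As $f$ is closed and $Z$ is complete, $\dom f$ is exactly the set of points of $G$ at which $f$ has oscillation zero. Thus $\dom f$ is a dense $G_\delta$.

Given finitely many towers, form a pointwise convex combination on the intersection of their domains. It satisfies (\ref{coh}) by the triangle inequality, so its closure is a tower. This makes $X$ a convex set.

\num{2.3. Definition.} Let $G$ act on $X$ by $(g\cdot f)(h)=f(hg)$. The action preserves $X$ since $d$ is right invariant, and it is affine. Give $X$ the topology generated by the sets
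\[\langle U,O\rangle=\{f\in X: f\cap(U\times O)\neq\emptyset\},\]
for $U\subset G$ and $O\subset Z$ open. For nonempty open $U\subset G$, $z\in Z$ and $\e>0$, let
\[[U,z,\e]=\{f\in X:\rho(f(h),z)\leq\e\text{ for all }h\in U\cap\dom f\}.\]

The topology has weight at most $\kappa$, and it is $T_0$ because towers are closed sets. The sets $[U,z,\e]$ are convex. Since domains are dense,
\begin{equation}\label{incl}
[U,z,\e]\subset\langle U_0,O\rangle\quad\text{if $U$ meets $U_0$ and $O$ contains the closed $\e$-ball about $z$.}
\end{equation}

\num{2.4. Lemma.} Let $f\in X$, $g\in\dom f$ and $\e>0$. For all small enough open $U\ni g$, the set $[U,f(g),\e]$ is a neighbourhood of $f$. Consequently $f$ has a basis of convex neighbourhoods.

Proof. Take $\delta$ from 2.2 for $z=f(g)$, and let $O$ be the open $\delta$-ball about $z$. If $U$ has diameter less than $\delta$, then $f\in\langle U,O\rangle\subset[U,z,\e]$. By (\ref{incl}) every subbasic neighbourhood of $f$ contains a neighbourhood of this form. \done

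\num{2.5. Lemma.} For towers $f$ and $f^0,f^1,\dots$ the following are equivalent:

(a) $f^k\to f$;

(b) $f^k(g)\to f(g)$ for every $g$ lying in all of the domains;

(c) $f^k(g)\to f(g)$ for comeager many $g$.

Proof. (a) implies (b) by 2.4, and (b) implies (c) since each domain is comeager. Assume (c), and let $f\in\langle U,O\rangle$. The set $\{g\in U\cap\dom f:f(g)\in O\}$ is nonempty and open in $\dom f$, hence nonmeager. So it contains a point of convergence, and $f^k\in\langle U,O\rangle$ for large $k$. \done

\num{2.6. Lemma.} The action is continuous.

Proof. Suppose $g\cdot f\in\langle U,O\rangle$. Then there is $h\in\dom f$ with $hg^{-1}\in U$ and $f(h)\in O$. Choose open $U'\ni h$ and $N\ni g$ with $U'N^{-1}\subset U$. Then $f\in\langle U',O\rangle$ and $N\cdot\langle U',O\rangle\subset\langle U,O\rangle$. \done

\num{2.7. Lemma.} $X$ is completely metrizable.

Proof. Let $\mathcal U$ be a countable basis of nonempty open subsets of $G$. For $U\in\mathcal U$ and rational $\e>0$, let $\mathcal W(U,\e)$ consist of the interiors of the sets $[U',z,\e]$, where $z\in Z$, $U'\in\mathcal U$, $\overline{U'}\subset U$, and $U'$ has $d^*$-diameter less than $\e$. By 2.4 and the density of domains, this is a cover of $X$.

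Claim I. $X$ is metrizable.

Proof of claim: Let $f\in\langle U_0,O\rangle$, say $g\in U_0$ and $z=f(g)\in O$. Choose a rational $\e>0$ such that $O$ contains the closed $3\e$-ball about $z$. Choose $U\in\mathcal U$ with $g\in U\subset U_0$ such that $N=[U,z,\e]$ is a neighbourhood of $f$. If $U'\subset U$ and $[U',z',\e]$ meets $N$, then $\rho(z,z')\leq2\e$, and so $[U',z',\e]\subset\langle U_0,O\rangle$ by (\ref{incl}). This is the condition of 1.3(a) for subbasic neighbourhoods. It follows for all neighbourhoods once we adjoin the common refinements of finitely many of the covers. \hfill($\Box$Claim I)

Claim II. A filter $\mathcal F$ containing a member of each $\mathcal W(U,\e)$ converges.

Proof of claim: Let $\Gamma$ be the set of $(g,z)$ such that for each $\e>0$ there is an open $U\ni g$ with $[U,z,\e]\in\mathcal F$. Any two members of $\mathcal F$ have a tower in common, and that tower has dense domain. So any two points of $\Gamma$ are approximated arbitrarily well by two points of a single tower. Passing to the limit in (\ref{coh}) shows that $\Gamma$ is coherent.

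To see that its domain is dense, fix $U_0\in\mathcal U$. For $l\geq1$ use the cover $\mathcal W(U_{l-1},2^{-l})$ to choose $[U_l,z^l,2^{-l}]\in\mathcal F$, with $\overline{U_l}\subset U_{l-1}$ and $U_l$ of $d^*$-diameter less than $2^{-l}$. The $U_l$ have a common point $g$. Since the chosen members of $\mathcal F$ meet, $\rho(z^k,z^l)\leq2^{-k}+2^{-l}$. Thus $z^l$ converges to some $z$, and $[U_l,z,2^{1-l}]\in\mathcal F$ for all $l\geq1$. So $(g,z)\in\Gamma$ and $g\in U_0$.

Hence $f=\overline\Gamma$ is a tower. If $f\in\langle U,O\rangle$, then $\Gamma$ meets $U\times O$, and $\langle U,O\rangle\in\mathcal F$ by (\ref{incl}). So $\mathcal F$ converges to $f$. \hfill($\Box$Claim II)

Now apply 1.3(b). \done

\num{2.8. Lemma.} $X$ is an absolute retract.

Proof. We use Dugundji's formula \cite{dugundji}. By 2.5, a convex combination of $r$ towers depends continuously on the towers and the coefficients. Let $A$ be a nonempty closed subset of a metric space $Y$, and let $\varphi:A\to X$ be continuous. There are a locally finite partition of unity $(\lambda_i)$ on $Y\setminus A$ and points $a_i\in A$ such that ${\rm dist}(y,a_i)\leq2\,{\rm dist}(y,A)$ whenever $\lambda_i(y)>0$. Extend $\varphi$ by $y\mapsto\sum_i\lambda_i(y)\varphi(a_i)$. The extension is continuous off $A$ by local finiteness, and at points of $A$ because $X$ has bases of convex neighbourhoods. \done

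It remains to construct the embeddings.

\num{2.9. Lemma.} Let $H$ be a dense subgroup of $G$, and $Y$ a metrizable $H$-space of weight at most $\kappa$. Then there is an $H$-embedding $\pi:Y\to X$. If $H=G$ and $Y$ is completely metrizable, then $\pi$ can be taken closed.

Proof. By 1.4(a), applied to a completion of $Y$, there is a topological embedding $F_0:Y\to B$. Take it closed if $Y$ is completely metrizable. We define continuous maps $F_1,F_2,\ldots:Y\to M$ so that
\begin{equation}\label{mod}
\|F_n(y)-F_n(h\cdot y)\|\leq F_{n+1}(y)(|h|)\qquad(y\in Y,\ h\in H).
\end{equation}

Suppose $F_n$ is given, and let $j\geq1$. By continuity of the action, $Y$ is covered by open sets $N$ for which there is $\delta_N\in(0,1]$ with $\|F_n(y)-F_n(h\cdot y)\|\leq2^{-j}$ for all $y\in N$ and $|h|<\delta_N$. Average the constants $\delta_N$ by a subordinate partition of unity. This gives a continuous $\delta_j:Y\to(0,1]$ such that
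\[|h|<\delta_j(y)\ \Rightarrow\ \|F_n(y)-F_n(h\cdot y)\|\leq2^{-j}.\]
Define
\[F_{n+1}(y)(t)=\sum_{j\geq1}2^{-j}\min(1,t/\delta_j(y)).\]
The series converges uniformly, so $F_{n+1}$ is a continuous map into $M$. Let $a\leq1$ be the left side of (\ref{mod}). Whenever $2^{-j}<a$ we have $|h|\geq\delta_j(y)$. So the right side is at least $\sum\{2^{-j}:j\geq1,\ 2^{-j}<a\}\geq a$, as required.

Let $F=(F_n)_{n\geq0}:Y\to Z$. By (\ref{mod}) and right invariance, the set $\{(h,F(h\cdot y)):h\in H\}$ is coherent. Let $\pi(y)$ be its closure, which is a tower. For $g\in H$ the towers $\pi(g\cdot y)$ and $g\cdot\pi(y)$ agree on $H$, so they are equal. The map $\pi$ is continuous, since
\[\pi^{-1}\langle U,O\rangle=\bigcup_{h\in U\cap H}h^{-1}\cdot F^{-1}(O).\]
If $\pi(y_k)\to\pi(y)$, then 2.5(b) at $g=1$ gives $F_0(y_k)\to F_0(y)$, so $y_k\to y$. Thus $\pi$ is an embedding.

Finally let $H=G$, let $F_0$ be closed, and suppose $\pi(y_k)\to f\in X$. Pick any $g\in\dom f$. By 2.5(b), $F_0(g\cdot y_k)$ converges in $B$. Hence $g\cdot y_k$ converges in $Y$, and therefore so does $y_k$. So $f\in\pi(Y)$. \done

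\num{2.10. Proof of 0.2.} By 2.9, $X$ contains a closed copy of $\ell^2(\kappa)$ with the trivial action. So it is noncompact and has weight exactly $\kappa$. By 2.7, 2.8 and 1.4(b), $X^\N$ is homeomorphic to $\ell^2(\kappa)$. It is a $G$-space by 2.6, and the diagonal is a closed embedding of $X$ in it. Now (i) and (ii) follow from 2.9. \done

\sect{\S3. Other groups}

\num{3.1. Proof of 0.3.} Let $\mathbb G$ be the homeomorphism group of the Hilbert cube, acting on $\ell^2$ as in 0.2. By Uspenskij \cite{uspenskij}, any Polish group $G$ may be identified with a closed subgroup of $\mathbb G$. By the Mackey--Hjorth extension theorem \cite[2.3.5]{bk}, any Polish $G$-space is then a closed $G$-invariant subspace of a Polish $\mathbb G$-space, with the action extended. The latter has a closed embedding in $\ell^2$. \done

Hjorth's theorem does not need the group to be complete. For closed embeddings the situation is different.

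\num{3.2. Proposition.} There is a subgroup $H$ of $\R$ such that no Polish $H$-space is universal for closed embeddings of Polish $H$-spaces.

Proof. Take a Cantor set $\Delta\subset\R\setminus\{1\}$ with $\Delta\cup\{1\}$ linearly independent over $\Q$ (see \cite[19.2]{kechris}). Take $S\subset\Delta$ with $\Delta\setminus S$ not analytic, and let $H$ be the $\Q$-span of $S\cup\{1\}$. Suppose a Polish $H$-space $X$ is universal for closed embeddings. Let $E$ be the set of $r\in\R$ for which there are $x\in X$ and rationals $q_k\to r$ such that $q_k\cdot x$ diverges. Then $E$ is analytic, and it misses $H$ by continuity of the action.

Let $c\in\Delta\setminus S$, and let $H_c$ be the $\Q$-span of $(\Delta\setminus\{c\})\cup\{1\}$. This is a $\sigma$-compact group which contains $H$ and omits $c$. So $Y=\R\setminus(c+H_c)$ is a Polish $H$-space under translation, with $0\in Y$ and $c\notin Y$. If $\pi:Y\to X$ is a closed embedding and $q_k\to c$, then $q_k\cdot\pi(0)=\pi(q_k)$ diverges. Hence $c\in E$. Thus $\Delta\setminus S=E\cap\Delta$ is analytic, a contradiction. \done

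Separability of the group is needed too, even when its weight is at most $\kappa$. Let $\kappa=2^{\aleph_0}$, and let $G$ be the discrete vector space of dimension $\kappa$ over the field with two elements. Each of its $2^\kappa$ subgroups is a stabilizer in a discrete $G$-space of weight at most $\kappa$. But a metrizable space of weight $\kappa$ has only $\kappa^{\aleph_0}=\kappa$ points.

\sect{\S4. Finite-dimensional spaces}

From 4.1 to 4.5 we assume that $G$ is not locally compact. We first build a $G$-space of the same dimension as $G$, all of whose completions contain a Hilbert cube. We then show that this space embeds in any Polish $G$-space which is universal in that dimension.

\num{4.1. Notation.} Let $Q=[0,1]^\N$, with the trivial action, and let $\Delta\subset[0,1]$ be the Cantor set. Put $K=(\Lip^2)^\N$ and $W=Q\times K$. These are compact metrizable $G$-spaces. For a point $w$ of $W$ or $K$, write $w_m$ for its $m$th coordinate in $\Lip^2$, and $w_{\neq m}$ for all the remaining coordinates, including the one in $Q$ if present.

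Let $V_m=\{g:|g|<2^{-m}\}$, and fix $\delta_m>0$ such that $V_m$ contains an infinite $2\delta_m$-separated set. Every nonempty compact metrizable space is a continuous image of $\Delta$. So there is a continuous $u_m:\Delta\to W$ such that $a\mapsto u_m(a)_{\neq m}$ is {\it onto} the product of the remaining factors, and
\[u_m(a)_m=(b_{\delta_m},\,a\,b_{\delta_m}).\]
Let $A_m=G\cdot u_m(\Delta)$. By 1.2, the $m$th coordinate of $g\cdot u_m(a)$ determines $g$, and then $a$, continuously. So $(g,a)\mapsto g\cdot u_m(a)$ is a homeomorphism of $G\times\Delta$ with $A_m$. In particular $A_m$ is $G_\delta$ in $W$, and $\dim A_m=\dim G$.

\num{4.2. Lemma.} Let $O\subset W$ be an open set containing $A_m$, and let $k\in K$. There is $k'\in K$, differing from $k$ only in the $m$th coordinate, such that
\[\forall t\in Q\ \exists g\in V_m\ \big((t,g\cdot k')\in O\big).\]

Proof. Write $\delta=\delta_m$ and $b=b_\delta$. For $a\in\Delta$, choose an open $S_a\ni u_m(a)_{\neq m}$ and a finite $F_a\subset G$ such that $w\in O$ whenever $w_{\neq m}\in S_a$ and $w_m$ agrees with $(b,ab)$ on $F_a$. By surjectivity and compactness, there is a finite $\Delta_0\subset\Delta$ such that the $S_a$ with $a\in\Delta_0$ cover the product of the remaining factors. Let $F=\bigcup_{a\in\Delta_0}F_a$.

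Let $D\subset V_m$ be infinite and $2\delta$-separated. Join distinct $g,g'\in D$ by an edge if $d(hg,g')<\delta$ or $d(hg',g)<\delta$ for some $h\in F$. For given $g$ and $h$, at most one $g'\in D$ has $d(hg,g')<\delta$. So any $r$ vertices span at most $r|F|$ edges, and there is no infinite complete subgraph. Ramsey's theorem gives distinct $g_0,g_1,\ldots\in D$ with
\begin{equation}\label{far}
d(hg_i,g_j)\geq\delta\qquad(i\neq j,\ h\in F).
\end{equation}
Passing to a subsequence, assume that $(g_i\cdot k)_{\neq m}$ converges to some $k^*$.

Let $a_0,a_1,\dots$ list each element of $\Delta_0$ infinitely often. Obtain $k'$ from $k$ by setting
\[k'_m=\Big(\sup_j\,(g_j^{-1}\cdot b),\ \sup_j\,a_j(g_j^{-1}\cdot b)\Big)\in\Lip^2.\]
By (\ref{far}), only the terms with $j=i$ can be nonzero at $hg_i$ when $h\in F$. So $(g_i\cdot k')_m$ agrees with $(b,a_ib)$ on $F$. Given $t\in Q$, choose $a\in\Delta_0$ with $(t,k^*)\in S_a$. For all large $i$ with $a_i=a$, we have $(t,g_i\cdot k')\in O$. \done

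\num{4.3. Lemma.} Let $P$ be a nonempty Polish space with the trivial action, and let $P_0,P_1,\dots$ be dense subsets of $P$. Then any Polish $G$-space in which $A=\bigcup_mP_m\times A_m$ embeds contains a Hilbert cube.

Proof. By 1.6 it suffices to find a Hilbert cube in each invariant $G_\delta$ set $D$ with $A\subset D\subset P\times Q\times K$. Write $D=\bigcap_nO_n$ with $O_n$ open. For $n\in\N$ and nonempty open $U\subset G$, let
\[R(n,U)=\{(p,k)\in P\times K:\forall t\in Q\ \exists g\in U\ ((p,t,g\cdot k)\in O_n)\}.\]
This set is open, since $Q$ is compact.

To see that it is dense, let $J\subset P$ be nonempty and open, and let $N$ be a basic open neighbourhood of some $k\in K$. Pick $h\in U$. Take $m$ so large that $V_mh\subset U$ and $N$ puts no restriction on the $m$th coordinate. Choose $p\in J\cap P_m$. Apply 4.2 to the open set $\{w:(p,w)\in O_n\}\supset A_m$ and the point $h\cdot k$, obtaining $k'$. Then $(p,h^{-1}\cdot k')$ lies in both $J\times N$ and $R(n,U)$.

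By the Baire category theorem, some $(p,k)$ lies in $R(n,U)$ for all $n$ and all $U$ in a countable basis. Fix $t\in Q$. For each $n$ the set $\{g:(p,t,g\cdot k)\in O_n\}$ is dense and open in $G$. So $(p,t,g\cdot k)\in D$ for some $g$, and by invariance $(p,t,k)\in D$. Thus $\{p\}\times Q\times\{k\}\subset D$. \done

\num{4.4. Definition.} Fix a map $n\mapsto(r(n),m(n))$ from $\N$ to $\N\times\N$ which takes each value infinitely often. View finite subsets $p$ of $\N$ as points of $2^\N$, on which $G$ acts trivially. Put $m(p)=m(\max p)$, with $m(\emptyset)=0$. For a tree $T\subset\N^{<\N}$, let $S_T$ be the set of all $p=\{n_0<\dots<n_{l-1}\}$ with $\langle r(n_0),\dots,r(n_{l-1})\rangle\in T$. Let
\[Y_T=\bigcup_{p\in S_T}\{p\}\times A_{m(p)}\ \subset\ 2^\N\times W.\]
Each of these countably many slices is closed in $Y_T$. So $\dim Y_T\leq\dim G$, by 1.5(a).

\num{4.5. Theorem.} (a) There is a separable metrizable $G$-space of dimension $\dim G$ such that every Polish $G$-space in which it embeds contains a Hilbert cube.

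(b) A Polish $G$-space in which all Polish $G$-spaces of dimension at most $\dim G$ embed contains a Hilbert cube.

Proof. Part (b) is a boundedness argument, of the kind that goes back to Szlenk \cite{szlenk} in Banach space theory.

Claim I. If $T$ is ill-founded, every Polish $G$-space in which $Y_T$ embeds contains a Hilbert cube.

Proof of claim: Let $\beta$ be an infinite branch of $T$. Let $P'\subset S_T$ consist of those $p$ whose associated sequence $\langle r(n_0),\dots,r(n_{l-1})\rangle$ is an initial segment of $\beta$. Let $P=\overline{P'}$, and $P_j=\{p\in P':m(p)=j\}$. A set $p\in P'$ of size $l$ is the limit of $p\cup\{n\}$ as $n\to\infty$ with $r(n)=\beta(l)$ and $m(n)=j$. So each $P_j$ is dense in $P$. Since $\bigcup_jP_j\times A_j\subset Y_T$, 4.3 applies. \hfill($\Box$Claim I)

This proves (a).

Claim II. If $T$ is well-founded, then $Y_T$ is Polish.

Proof of claim: If $x\in\overline{S_T}$, then every finite initial segment of $x$ is in $S_T$. As $T$ has no infinite branch, $x$ is finite, and so belongs to $S_T$. Thus $S_T$ is closed and countable. Since each $A_m$ is $G_\delta$, the complement of $Y_T$ in $2^\N\times W$ is $F_\sigma$. \hfill($\Box$Claim II)

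Claim III. For any Polish $G$-space $X$, the set of trees $T$ such that $Y_T$ embeds in $X$ is analytic.

Proof of claim: Let $\sigma$ denote compatible metrics on both $X$ and $2^\N\times W$. Put $v_p(a)=(p,u_{m(p)}(a))$. Each point of $Y_T$ is uniquely of the form $g\cdot v_p(a)$ with $g\in G$, $p\in S_T$ and $a\in\Delta$. So a family $(e_p)$ of continuous maps $\Delta\to X$, indexed by the finite subsets of $\N$, defines an equivariant function
\[e:Y_T\to X,\qquad e(g\cdot v_p(a))=g\cdot e_p(a).\]
Every embedding arises in this way.

We assert that $e$ is an embedding if and only if for each $p\in S_T$ and rational $\e>0$ there is a rational $\delta>0$ such that, for all $q\in S_T$, $a,a'\in\Delta$ and $g\in G$,
\begin{align*}
\sigma(v_p(a),g\cdot v_q(a'))<\delta\ &\Rightarrow\ \sigma(e_p(a),g\cdot e_q(a'))\leq\e,\\
\sigma(e_p(a),g\cdot e_q(a'))<\delta\ &\Rightarrow\ \sigma(v_p(a),g\cdot v_q(a'))\leq\e.
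\end{align*}
An embedding satisfies this because $v_p(\Delta)$ and its image are compact. Conversely, the condition and equivariance make $e$ one-to-one. The condition also says that $e$ is continuous at each $v_p(a)$, and that $e^{-1}$ is continuous at each $e_p(a)$. Translating by $G$ gives continuity everywhere.

For fixed $p,q,\e,\delta$, requiring the two implications for all $a,a',g$ is a closed condition on $(e_p,e_q)$ in the Polish space $C(\Delta,X)^2$. Hence the whole condition is Borel in $T$ and $(e_p)$, and its projection is analytic. \hfill($\Box$Claim III)

Let $X$ be as in (b). By Claim II, the analytic set of Claim III contains all well-founded trees. The set of well-founded trees is not analytic \cite[27.1]{kechris}. So $Y_T$ embeds in $X$ for some ill-founded $T$, and Claim I finishes the proof. \done

For locally compact $G$ and Polish $T$, let $C(G,T)$ have the compact-open topology and the action $(g\cdot f)(h)=f(hg)$. It is a Polish $G$-space. For any $G$-space $S$, continuous maps $\sigma:S\to T$ correspond bijectively to $G$-maps $\hat\sigma:S\to C(G,T)$, by the formula $\hat\sigma(s)(g)=\sigma(g\cdot s)$. We include the factorization argument for the remaining half of 0.4 (compare \cite{meg94}), since with 0.2 it gives closed embeddings.

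\num{4.6. Proposition.} Let $G$ be locally compact and $n\in\N$. There is a Polish $G$-space of dimension at most $n$ in which every Polish $G$-space of dimension at most $n$ has a closed embedding.

Proof. Let $S$ be the topological sum of representatives of all these spaces. It is metrizable and has dimension at most $n$. By 0.2 there are a Polish $G$-space $X_0$ and a $G$-map $\pi_0:S\to X_0$ which is a closed embedding on each summand.

Given a Polish $G$-space $X_k$ and a $G$-map $\pi_k:S\to X_k$, use 1.5(b) to write $\pi_k=\tau_k\sigma_k$, where $\sigma_k:S\to T_k$ and $T_k$ is Polish of dimension at most $n$. Let $\pi_{k+1}=\hat\sigma_k$, and let $X_{k+1}$ be the closure of its image in $C(G,T_k)$. The map $X_{k+1}\to X_k$ given by $f\mapsto\tau_k(f(1))$ carries $\pi_{k+1}$ to $\pi_k$. It is therefore equivariant on a dense set, and so everywhere.

The inverse limit of the $X_k$ is a Polish $G$-space. As the bonding maps factor through the $T_k$, it is homeomorphic to an inverse limit of the $T_k$, and so has dimension at most $n$. The induced $G$-map from $S$ is a closed embedding on each summand, because its composition with the projection to $X_0$ is. \done

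Theorem 0.4 follows from 4.5(b) and 4.6. It covers every $n$ when $G$ is zero-dimensional, and in particular when $G$ is a closed subgroup of the infinite symmetric group $S_\infty$.

For $n<\dim G$, local compactness no longer decides the question. A connected group acts trivially on every zero-dimensional space. So $\N^\N$ is a universal zero-dimensional Polish $G$-space for $G=\ell^2$, while by 0.4 for $S_\infty$ there is none for $G=\R\times S_\infty$. We have not found a criterion in this range.

\sect{\S5. Injective spaces}

\num{5.1. Proof of 0.5.} Suppose $G$ is locally compact. The correspondence $\sigma\leftrightarrow\hat\sigma$ and the Tietze theorem show that $C(G,\R^\N)$ is injective. If $\sigma:Y\to\R^\N$ is a closed topological embedding, then $\hat\sigma$ is a closed embedding, since evaluation at $1$ recovers $\sigma$. So (i) implies (ii). Clearly (ii) implies (iii).

Now suppose $G$ is not locally compact, and let $x_0,x_1$ be distinct points of a Polish $G$-space $X$. Choose neighbourhoods $O_0$ of $x_0$ and $O_1$ of $x_1$, and a symmetric neighbourhood $V$ of $1$, with
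\[(V^2\cdot O_0)\cap O_1=\emptyset.\]
Let $D\subset V$ be infinite and $2\delta$-separated.

Claim. There are $g_0,g_1,\ldots\in V^2$ with $d(g_i,g_j)\geq\delta$ and $d(g_i^{-1},g_j^{-1})\geq\delta$ for $i\neq j$.

Proof of claim: Given $g_0,\dots,g_{i-1}$, take $E\subset D$ of size $r>2i$. For fixed $c\in E$, the points $ac^{-1}$ with $a\in E$ are $2\delta$-separated. So at most $ri$ pairs $(a,c)\in E^2$ have $d(ac^{-1},g_j)<\delta$ for some $j<i$. Likewise at most $ri$ pairs have $d(ca^{-1},g_j^{-1})<\delta$ for some $j<i$. Let $g_i=ac^{-1}$ for one of the remaining pairs. \hfill($\Box$Claim)

Let $b=b_{\delta/2}$. No two of the functions $g_i\cdot b$ are nonzero at the same point, so $g_i\cdot b\to0$ in $\Lip$. In the same way $g_i^{-1}\cdot b\to0$. By 1.2, the set
\[A=G\cdot(b,0)\ \cup\ G\cdot(0,b)\ \subset\ \Lip^2\]
is the topological sum of two copies of $G$. In particular it is $G_\delta$. So
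\[Y=(A\times\{0\})\cup(\Lip^2\times(0,1])\ \subset\ \Lip^2\times[0,1]\]
is a Polish $G$-space, with $G$ acting trivially on the last coordinate, and $A\times\{0\}$ is closed in it. There is a $G$-map $\varphi:A\times\{0\}\to X$ with $\varphi(b,0,0)=x_0$ and $\varphi(0,b,0)=x_1$.

Let $y_i=(b,\,g_i^{-1}\cdot b,\,2^{-i})\in Y$. Then $y_i\to(b,0,0)$ and $g_i\cdot y_i\to(0,b,0)$. If $\varphi$ extended to a $G$-map on $Y$, then for large $i$ we would have $\varphi(y_i)\in O_0$ and $g_i\cdot\varphi(y_i)\in O_1$. This contradicts the choice of $V$. So $X$ is not injective, and (iii) implies (i). \done

The points $x_0\neq x_1$ were arbitrary. So when $G$ is not locally compact, {\it every} embedding of two copies of $G$ in a Polish $G$-space fails to extend to some larger Polish $G$-space in which they are closed. An extension property for embeddings, of the kind that characterizes the Urysohn space, is therefore not available for these groups.

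\end{document}
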